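\documentclass[a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Effective Fronts in Continuous Periodic Media:\\
Hyperplane Sections and Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which convex bodies of $\R^n$, $n\geq3$, are effective fronts
of the equation $u_t+a(x/\eps)|Du|=0$ when the speed $a$ is positive,
periodic and continuous. We prove that every centrally symmetric convex
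body of a rational hyperplane is exactly the section of an effective
front by that hyperplane. We also prove that a centrally symmetric
polytope with nonempty interior is an effective front if and only if
each of its vertices has rationally dependent coordinates.

The second result gives a negative answer, in every dimension $n\geq3$,
to the realization question of Jing, Tran and Yu.
\end{abstract}

\noindent\textbf{Key Words:} Hamilton--Jacobi equation; periodic
homogenization; effective front; stable norm; Nash--Kuiper corrugation.

\medskip
\noindent\textbf{AMS Classification} \textit{(2020)}\textbf{:} 35B27,
35F21, 37J51, 53C22.

\section{Introduction}

The homogenization of Hamilton--Jacobi equations goes back to Lions,
Papanicolaou and Varadhan \cite{LPV}. A basic example is the motion of a
front whose normal speed $a$ is positive, continuous and
$\Z^n$-periodic:
\begin{equation}\label{hj}
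u^\eps_t+a(x/\eps)\,|Du^\eps|=0\qquad\mbox{in }\R^n\times(0,\infty).
\end{equation}
As $\eps\to0$, the solutions converge to those of
$u_t+\overline H(Du)=0$. Here $\overline H$ is the support function of a
centrally symmetric convex body $D_a$, called the \emph{effective
front}. In geometric language, $D_a$ is the unit ball of the stable norm
of the periodic metric $a^{-2}dx^2$.

One would like to know which bodies arise in this way. In stationary
first passage percolation all of them do, by a theorem of H\"aggstr\"om
and Meester \cite{HM}. Jing, Tran and Yu \cite{JTY} asked whether every
centrally symmetric convex body is of the form $D_a$ with $a$ continuous
and periodic. Call a vector \emph{rational} if it is parallel to an
integer vector, and \emph{resonant} if its coordinates are linearly
dependent over $\mathbb Q$. The closest results known to us are the
following.

\medskip
$\bullet$ For $n\geq3$, every symmetric polytope with rational vertices
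is the front of a smooth medium (Babenko and Balacheff \cite{BB}, Jotz
\cite{Jo}, Jing, Tran and Yu \cite{JTY}, all building on Hedlund
\cite{He}).

\medskip
$\bullet$ For smooth media, every vertex of the front is resonant
(Bangert \cite{Ba} for $n=2$, Burago, Ivanov and Kleiner \cite{BIK} for
all $n$). Massart \cite{Ma} obtained finer restrictions on vertices for
smooth time-periodic Lagrangians.

\medskip
$\bullet$ For $n=2$ and continuous media, every vertex is rational (Tran
and Yu \cite{TY}), and every symmetric polygon with rational vertices
occurs (Jing, Tran and Yu \cite{JTY2}).

\medskip
Our aim is to treat continuous media in dimension $n\geq3$. We obtain
three results.

First, on a rational hyperplane the front is subject to no restriction
beyond convexity and symmetry. More precisely, for every symmetric
convex body $D$ and every rational hyperplane $H$ there is a medium with
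$D\cap H\subset D_a\subset D$. No subspace has this property unless it
lies in a rational hyperplane (Theorem \ref{th1}). Thus every shape is
realized exactly, as a section, at the price of one more space
dimension.

Second, that extra dimension is needed: every vertex of the front of a
continuous medium is resonant (Proposition \ref{obs}). This answers the
question of \cite{JTY} in the negative.

Third, for polytopes this is the only obstruction (Theorem \ref{th2}).
The planar criterion therefore extends with ``resonant'' in place of
``rational''. For instance, in $\R^3$ the vector $(1,2,\sqrt3)$ can be a
vertex of a polytopal front, while $(1,\sqrt2,\sqrt3)$ cannot.

\medskip
The constructions of Hedlund type assign a closed curve to each rational
vertex. This cannot produce an irrational vertex. We start instead from
a torus of codimension one. We duplicate it and wrinkle it infinitely
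often by the corrugations of Nash \cite{Na} and Kuiper \cite{Ku}, so
that lengths stay bounded along a prescribed direction and blow up
across it. On the limit set, the map back to the original torus has a
derivative of rank one. This is the phenomenon behind Whitney's function
which is not constant on a connected set of critical points \cite{Wh2}.
The medium is then read off from a $C^1$ extension of that map. To keep
the sets attached to different vertices apart, we open gaps in them in
the manner of Denjoy \cite{De}.

The paper is organized as follows. Section 2 contains the definitions,
the obstruction, and the reduction of the realization problem to the
construction of certain compact sets. In Section 3 we construct these
sets by approximation and prove the main theorems. The appendix contains
the corrugation lemma and the flows of Denjoy type.

\section{Problem formulation, an obstruction and a reduction}

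\subsection{Notations and remarks}

We use the following notations.

\medskip
$\bullet$ $\T^d=\R^d/\Z^d$. Functions on $\T^d$ are identified with
periodic functions. The difference of two points of $\T^d$ at distance
less than $1/2$ is the shortest vector joining them.

$\bullet$ $\M$ is the set of continuous functions $a:\T^n\to(0,\infty)$.

$\bullet$ $\K$ is the set of compact convex sets $D=-D$ of $\R^n$ with
nonempty interior, and $\|\cdot\|_D$ is the norm with unit ball $D$.

$\bullet$ $v\otimes w$ is the linear map $e\mapsto(w\cdot e)v$.

$\bullet$ A \emph{metric} on $\T^k$ is a continuous field of positive
definite symmetric bilinear forms. We write $g<g'$ when $g'-g$ is
positive definite everywhere. For a smooth immersion $\iota:\T^k\to\T^n$
we put $g_\iota(w,w')=D\iota\,w\cdot D\iota\,w'$.

$\bullet$ A linear subspace of $\R^n$ is \emph{rational} if it is
spanned by integer vectors. So a vector is resonant if and only if it
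lies in a rational hyperplane.

\begin{definition}
Let $a\in\M$ and $D\in\K$.
\begin{enumerate}
\item A Lipschitz curve $\gamma$ in $\R^n$ is admissible if
$|\dot\gamma|\leq a(\gamma)$ a.e. We denote by $R_t$ the set of points
$\gamma(t)$, for $\gamma$ admissible with $\gamma(0)=0$.
\item A point $v\in D$ is a vertex of $D$ if the cone
$\{p:\ p\cdot v=\max_{x\in D}p\cdot x\}$ has nonempty interior.
\end{enumerate}
\end{definition}

We rely on two classical facts, valid for every $a\in\M$ (see \cite{LPV}
and \cite[Section 1]{JTY}).

\medskip
\noindent\textbf{(F.1)} As $t\to\infty$, $R_t/t$ converges in the
Hausdorff distance to $D_a\in\K$, and
$\overline H(p)=\max_{x\in D_a}p\cdot x$.

\smallskip
\noindent\textbf{(F.2)} For every $p\in\R^n$ there is a periodic
Lipschitz function $u_p$ with $a\,|p+Du_p|=\overline H(p)$ a.e.

\begin{remark}\label{rem}
\begin{enumerate}
\item Let $U$ be Lipschitz with $a|DU|\leq1$ a.e. Since $a$ is
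continuous, this inequality holds at every point of differentiability of
$U$. By mollification, $t\mapsto t-U(\gamma(t))$ is nondecreasing for
every admissible $\gamma$.
\item If $\gamma$ is admissible and $\gamma(t)-tv$ is bounded for
$t\geq0$, then $v\in D_a$. Indeed, join $0$ to $\gamma(0)$ and use
\textbf{(F.1)}.
\end{enumerate}
\end{remark}

\subsection{An obstruction}

The next proposition is due to \cite{BIK} for smooth media and to
\cite{TY} for $n=2$. The use of differences of correctors is familiar
from the smooth theory (see \cite{BIK,Ma}). Here the coarea formula
replaces all regularity of the medium.

\begin{proposition}\label{obs}
Let $n\geq2$ and $a\in\M$. Then every vertex of $D_a$ is resonant.
\end{proposition}

\begin{proof}
Let $v$ be a vertex. There are linearly independent $p_1,\dots,p_n$ with
$p_i\cdot v=\overline H(p_i)=1$. Put $U_i(x)=p_i\cdot x+u_{p_i}(x)$. Call
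an admissible curve $\gamma:\R\to\R^n$ \emph{calibrated} if
$U_i(\gamma(t))-t$ is constant for every $i$. Let $\Sigma$ be the union
of the calibrated curves. It is periodic, and it is closed by the
Arzel\`a--Ascoli theorem.

We check that $\Sigma\neq\emptyset$. By \textbf{(F.1)} there are
admissible curves $\gamma_T$ with $\gamma_T(0)=0$ and
$\gamma_T(T)/T\to v$. The function $\sum_i\big(t-U_i(\gamma_T(t))\big)$
is nondecreasing, and its increment over $[0,T]$ is $o(T)$. Hence, given
$r$, for large $T$ its increment over some interval of length $2r$ is at
most $1/r$. Shift the time so that this interval is $[-r,r]$, and
translate the curve by an integer vector so that it is in $[0,1]^n$ at
time $0$. A subsequential limit as $r\to\infty$ is calibrated.

Now define
$$
\Psi=(U_i-U_n)_{i<n}:\R^n\to\R^{n-1},\qquad
Px=\big((p_i-p_n)\cdot x\big)_{i<n}.
$$
The map $\Psi$ is Lipschitz and constant on each calibrated curve, and
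$\Psi(x+z)=\Psi(x)+Pz$ for $z\in\Z^n$. Each calibrated curve meets
$\{U_n=0\}$. Moreover $\Psi$ is proper on $\{U_n=0\}$, because
$(U_1,\dots,U_n)$ differs from a linear isomorphism by a bounded map.
Therefore $\Psi(\Sigma)=\Psi(\Sigma\cap\{U_n=0\})$ is closed.

Suppose that $v$ is not resonant. By Kronecker's theorem, $\R v+\Z^n$ is
dense in $\R^n$. Since $P$ is onto and $Pv=0$, the group $P\Z^n$ is
dense in $\R^{n-1}$. It follows that $\Psi(\Sigma)=\R^{n-1}$. So every
set $\Sigma\cap\Psi^{-1}(y)$ contains a calibrated curve, and has
infinite length.

On the other hand, let $x\in\Sigma$ be a point where all the $U_i$ are
differentiable. Take a calibrated $\gamma$ with $\gamma(0)=x$, and a
limit point $w$ of $(\gamma(t)-x)/t$ as $t\downarrow0$. Then
$$
|w|\leq a(x),\qquad a(x)|DU_i(x)|\leq1,\qquad DU_i(x)\cdot w=1 .
$$
This forces $DU_i(x)=w/a(x)^2$ for all $i$. Thus $D\Psi=0$ a.e. on
$\Sigma$. With $J\Psi$ the $(n-1)$-dimensional Jacobian, the coarea
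formula gives
$$
0=\int_\Sigma J\Psi\,dx
=\int_{\R^{n-1}}\mathcal H^1\big(\Sigma\cap\Psi^{-1}(y)\big)\,dy=\infty,
$$
a contradiction.
\end{proof}

\subsection{Reduction to the construction of carriers}

\begin{definition}
A carrier is a nonempty compact set $\Lambda\subset\T^n$ together with
continuous maps $f,v,\tau:\Lambda\to\R^n$, with $\tau$ nowhere zero,
such that:

\smallskip
\noindent\textbf{(C.1)} Uniformly for $y,y'\in\Lambda$, as
$\Delta=y'-y\to0$,
$$
\Delta+f(y')-f(y)=\frac{\tau(y)\cdot\Delta}{|\tau(y)|^2}\,v(y)+o(|\Delta|).
$$
\noindent\textbf{(C.2)} For each $v_0\in v(\Lambda)$ there is a $C^1$
curve $\gamma:\R\to\Lambda$ with $\dot\gamma=\tau(\gamma)$ and
$v(\gamma)\equiv v_0$.

\smallskip
\noindent We say that $\Lambda$ carries the set $v(\Lambda)$.
\end{definition}

\begin{remark}\label{union}
A finite union of pairwise disjoint carriers is a carrier. Multiplying
$v$ and $\tau$ by the same nonzero constant gives a carrier again.
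\end{remark}

\begin{proposition}\label{red}
Let $D\in\K$, and suppose that a set $V\subset D$ is carried by some
carrier. Then there is $a\in\M$ with $V\subset D_a\subset D$.
\end{proposition}

\begin{proof}
We use Whitney's extension theorem \cite{Wh1}: if $f$ and a matrix field
$N$ are continuous on a compact set, and
$f(y')-f(y)-N(y)(y'-y)=o(|y'-y|)$ uniformly there, then $f$ has a $C^1$
extension whose derivative equals $N$ on that set. The statement passes
to $\T^n$ by a partition of unity. By \textbf{(C.1)}, $f$ thus extends
to a periodic $C^1$ map such that $\Phi(x)=x+f(x)$ satisfies
$$
D\Phi=\frac{v\otimes\tau}{|\tau|^2}\quad\mbox{on }\Lambda .
$$
Define $a\in\M$ by
$$
\frac1{a(x)}=\max\Big\{\max_{|e|=1}\|D\Phi(x)e\|_D,\
\frac1{\max_\Lambda|\tau|}\Big\}.
$$
Along an admissible curve, $\Phi$ has its velocity in $D$. Since $f$ is
bounded, \textbf{(F.1)} gives $D_a\subset D$.

On $\Lambda$ we have $\|v\|_D\leq1$, hence $a\geq|\tau|$. So the curve
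of \textbf{(C.2)}, lifted to $\R^n$, is admissible. Along it $\Phi$ has
the constant velocity $v_0$. By Remark \ref{rem}, $v_0\in D_a$.
\end{proof}

\section{Existence of media with a prescribed front}

From now on $n\geq3$ and $k=n-1$. We construct carriers from the
following data.

\medskip
\noindent\textbf{(H.1)} A smooth embedding $\iota_0:\T^k\to\T^n$.

\smallskip
\noindent\textbf{(H.2)} A nonempty compact set $\X\subset C(\T^k,\R^k)$
of nowhere vanishing vector fields.

\smallskip
\noindent\textbf{(H.3)} A nonempty compact set $S\subset\T^k$, a
Lipschitz map $\varphi:\T^k\to\T^n$ homotopic to $\iota_0$, and a
continuous map $X\mapsto v_X$ from $\X$ to $\R^n$. For each $X\in\X$,
every point of $S$ lies on an integral curve $x:\R\to S$ of $X$ along
which $\varphi$ has the constant velocity $v_X$.

\medskip
The letter $C$ denotes constants which depend only on $n$, $\iota_0$ and
$\X$. We fix $\eps\in(0,1/4)$.

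\subsection{Approximations}

Let $\kappa\in(0,1)$ be the dimensional constant of Lemma \ref{corr} in
the appendix, and let $g_0=g_{\iota_0}$. Given $X\in\X$, write each
tangent vector as $w=\theta(w)X+w^\perp$ with $g_0(X,w^\perp)=0$. For
$j\geq0$ define
$$
g_j^X(w,w)=\ell_j\,\theta(w)^2g_0(X,X)+(1+\kappa)^j g_0(w^\perp,w^\perp),
\qquad \ell_j=1+\kappa(1-4^{-j}).
$$
These metrics depend continuously on $X$, and $g_0^X=g_0$. Since
$1\leq\ell_j\leq2$, they satisfy
\begin{equation}\label{gj}
\big(1+\tfrac38\kappa4^{-j}\big)g_j^X\leq g_{j+1}^X\leq(1+\kappa)g_j^X,
\qquad g_j^X(X,w)=\ell_j\,g_0(X,w).
\end{equation}
Put $\eta_j=\kappa4^{-j}/10$. We say that an embedding $\iota$ is
\emph{$(j,X)$-adapted} if
$$
(1-\eta_j)g_j^X<g_\iota<(1+\eta_j)g_j^X .
$$
In that case (\ref{gj}) gives
\begin{equation}\label{short}
g_\iota<g_{j+1}^X\leq(1+2\kappa)g_\iota,
\end{equation}
and, by the Cauchy--Schwarz inequality,
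\begin{equation}\label{mixed}
C^{-1}\leq|D\iota\,X|\leq C,\qquad
|g_\iota(X,w)-\ell_j\,g_0(X,w)|\leq C4^{-j}|D\iota\,w| .
\end{equation}

We now build a rooted tree with finitely many nodes in each generation.
A node $A$ of generation $j$ comes with a nonempty compact set
$\X_A\subset\X$ and a smooth embedding $\iota_A$ which is
$(j,X)$-adapted for all $X\in\X_A$. The embeddings of one generation
have pairwise disjoint images. The root comes with $\X$ and $\iota_0$.
Suppose that generation $j$ has been constructed.

\medskip
\noindent\emph{Step 1: choice of scales.} Choose
$\delta_j\in(0,2^{-j-2})$ so small that the following holds for all
nodes $A$ of generation $j$. We have
$\delta_j\|D\iota_A\|_\infty\leq1/4$, and for $X\in\X_A$,
$|x'-x|\leq\delta_j$ and $w\in\R^k$,
\begin{equation}\label{delta}
\begin{aligned}
|D\iota_A(x')w-D\iota_A(x)w|&\leq\tfrac1{10}2^{-j}|D\iota_A(x)w|,\\
|D\iota_A(x')X(x')-D\iota_A(x)X(x)|&\leq2^{-j}.
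\end{aligned}
\end{equation}
Two pairs $(A,x)$ and $(A',x')$, with $A,A'$ of generation $j$, are
called \emph{separated} if $A\neq A'$ or $|x-x'|\geq\delta_j$. Let
$\rho_j>0$ be the least distance between $\iota_A(x)$ and
$\iota_{A'}(x')$ over all separated pairs.

\medskip
\noindent\emph{Step 2: duplication.} Write each $\X_A$ as a finite union
of nonempty compact sets $\X_B$ of diameter at most $2^{-j-1}$, such
that
\begin{equation}\label{cells}
(1-\tfrac12\eta_{j+1})g_{j+1}^X\leq g_{j+1}^{X'}
\leq(1+\tfrac12\eta_{j+1})g_{j+1}^X\qquad\mbox{for }X,X'\in\X_B .
\end{equation}
The indices $B$ are the children of $A$. Let $\nu_A$ be a smooth unit
normal of $\iota_A$, which exists because both tori are orientable.
Choose distinct small numbers $t_B$ such that the maps
$\iota_A+t_B\nu_A$ are embeddings with pairwise disjoint images, are
$(j,X)$-adapted for all $X\in\X_A$, and satisfy
\begin{equation}\label{push}
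|t_B|\,|D\nu_A\,w|\leq\tfrac1{20}2^{-j}|D\iota_A\,w| .
\end{equation}

\medskip
\noindent\emph{Step 3: corrugation.} Pick $X_B\in\X_B$. By
(\ref{short}), Lemma \ref{corr} applies to $\iota_A+t_B\nu_A$ and the
metric $g_{j+1}^{X_B}$. Let $\iota_B$ be the resulting embedding. We
take the numbers $t_B$, and then the parameter $\eta$ of that lemma,
small enough. Then $\iota_B$ is $(j+1,X)$-adapted for all $X\in\X_B$ by
(\ref{cells}), the images of siblings are disjoint, and
\begin{align}
|\iota_B-\iota_A|&\leq4^{-j-2}\min(\eps,\rho_0,\dots,\rho_j),\label{c0}\\
|\iota_B-\iota_A-t_B\nu_A|&\leq\tfrac1{20}2^{-j}|t_{B'}-t_{B''}|\label{c00}
\end{align}
for all distinct children $B',B''$ of $A$. By (\ref{c0}), children of
different nodes also have disjoint images. This completes the induction.

\subsection{The study of one generation}

\begin{lemma}\label{der}
Let $B$ be a child of a node $A$ of generation $j$, and let $X\in\X_B$.
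At every point of $\T^k$ and for all $w\in\R^k$,
\begin{align}
|D\iota_Bw-D\iota_Aw|&\leq\tfrac13|D\iota_Aw|,\label{d1}\\
|D\iota_BX-D\iota_AX|&\leq C2^{-j},\label{d2}\\
|D\iota_AX\cdot(D\iota_Bw-D\iota_Aw)|&\leq C2^{-j}|D\iota_Aw|.\label{d3}
\end{align}
\end{lemma}

\begin{proof}
Put $\iota=\iota_A+t_B\nu_A$. Lemma \ref{corr} gives
$|D\iota_Bw-D\iota\,w|\leq\frac14|D\iota\,w|$. Together with
(\ref{push}) this gives (\ref{d1}). By (\ref{cells}), and because
$\iota$ is $(j,X)$-adapted,
$$
(g_{j+1}^{X_B}-g_\iota)(X,X)
\leq\big((1+\eta_{j+1})\ell_{j+1}-(1-\eta_j)\ell_j\big)g_0(X,X)
\leq C4^{-j}.
$$
So (\ref{d2}) follows from (\ref{dir}) and (\ref{push}). Finally,
$$
D\iota_AX\cdot(D\iota_Bw-D\iota_Aw)
=(D\iota_AX-D\iota_BX)\cdot D\iota_Bw+(g_{\iota_B}-g_{\iota_A})(X,w).
$$
The first term is bounded by means of (\ref{d1}) and (\ref{d2}). For the
second we apply (\ref{mixed}) to $\iota_A$ and $\iota_B$, and use
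$\ell_{j+1}-\ell_j\leq4^{-j}$ and $|g_0(X,w)|\leq C|D\iota_Aw|$.
\end{proof}

The next estimate compares a displacement in $\T^k$ with the
corresponding chord in $\T^n$. We put $q=(1+\kappa)^{-1/2}\in(1/2,1)$.

\begin{proposition}\label{chord}
Let $B,B'$ be children, possibly equal, of a node $A$ of generation $j$.
Let $X\in\X_B$ and $|x'-x|\leq\delta_j$. Put
$$
w=x'-x,\qquad\Delta=\iota_{B'}(x')-\iota_B(x),\qquad
\tau_A=D\iota_A(x)X(x).
$$
Then
$$
\Big|w-\frac{\tau_A\cdot\Delta}{|\tau_A|^2}\,X(x)\Big|\leq Cq^j|\Delta| .
$$
\end{proposition}

\begin{proof}
Write $\xi=D\iota_A(x)w$. We first show that
\begin{equation}\label{claim}
|\xi|\leq2|\Delta|,\qquad|\tau_A\cdot(\Delta-\xi)|\leq C2^{-j}|\Delta| .
\end{equation}

Suppose that $B=B'$. Then $\Delta=\int_0^1D\iota_B(x+sw)w\,ds$. By
(\ref{d1}) and (\ref{delta}),
$$
|\Delta-\xi|\leq\big(\tfrac13\cdot\tfrac{11}{10}+\tfrac1{10}\big)|\xi|
\leq\tfrac12|\xi| ,
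$$
which gives the first inequality. For the second, apply (\ref{d3}) at
the point $x+sw$. By (\ref{delta}), we may replace there $D\iota_AX$ by
$\tau_A$ and $D\iota_Aw$ by $\xi$, with an error at most $C2^{-j}|\xi|$.
Then integrate in $s$.

Suppose that $B\neq B'$, and put $\Delta_0=\xi+(t_{B'}-t_B)\nu_A(x)$.
The two summands are orthogonal, so each has length at most
$|\Delta_0|$. Moreover $\tau_A\cdot\Delta_0=\tau_A\cdot\xi$. The
difference $\Delta-\Delta_0$ is the sum of three terms:
\begin{itemize}
\item $\iota_A(x')-\iota_A(x)-\xi$;
\item $t_{B'}(\nu_A(x')-\nu_A(x))$;
\item $(\iota_{B'}-\iota_A-t_{B'}\nu_A)(x')-(\iota_B-\iota_A-t_B\nu_A)(x)$.
\end{itemize}
By (\ref{delta}), (\ref{push}) and (\ref{c00}), each has length at most
$\frac1{10}2^{-j}|\Delta_0|$. This gives (\ref{claim}) again.

Now decompose $w=\theta(w)X(x)+w^\perp$ at the point $x$. Since
$\iota_A$ is $(j,X)$-adapted, we have $|w^\perp|\leq Cq^j|\xi|$. By
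(\ref{mixed}),
$$
\Big|\frac{\tau_A\cdot\xi}{|\tau_A|^2}-\theta(w)\Big|
=\Big|\frac{g_{\iota_A}(X,w)}{g_{\iota_A}(X,X)}
-\frac{g_0(X,w)}{g_0(X,X)}\Big|\leq C4^{-j}|\xi| .
$$
These two bounds and (\ref{claim}) prove the proposition.
\end{proof}

\subsection{Passage to the limit}

Let $\Omega$ be the space of infinite branches $\omega=(A_0,A_1,\dots)$
of the tree, which is compact in the product topology. The sets
$\X_{A_j}$ decrease to a single field $X_\omega$. The map
$\omega\mapsto X_\omega$ is continuous and onto $\X$. By (\ref{c0}) and
(\ref{d2}), the limits
$$
I(\omega,x)=\lim_j\iota_{A_j}(x),\qquad
\tau(\omega,x)=\lim_jD\iota_{A_j}(x)X_\omega(x)
$$
are uniform, hence continuous on $\Omega\times\T^k$. They satisfy
\begin{equation}\label{tail}
|I-\iota_{A_j}|\leq\tfrac1{12}4^{-j}\min(\eps,\rho_j),\qquad
|\tau-D\iota_{A_j}X_\omega|\leq C2^{-j},\qquad|\tau|\geq C^{-1}.
\end{equation}

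\begin{proposition}\label{limit}
The map $I$ is injective. Uniformly as
$\Delta=I(\omega',x')-I(\omega,x)\to0$,
\begin{equation}\label{jet}
x'-x=\frac{\tau(\omega,x)\cdot\Delta}{|\tau(\omega,x)|^2}\,X_\omega(x)
+o(|\Delta|).
\end{equation}
If $x(\cdot)$ is an integral curve of $X_\omega$, then $I(\omega,x(t))$
is of class $C^1$ with derivative $\tau(\omega,x(t))$.
\end{proposition}

\begin{proof}
Let $(\omega,x)\neq(\omega',x')$. The pairs $(A_i,x)$ and $(A_i',x')$
are separated for all large $i$. Whenever they are separated,
(\ref{tail}) shows that $I(\omega,x)$ and $I(\omega',x')$ are at
distance at least $\rho_i/2$. So $I$ is injective. It also follows that
the first generation at which the pairs are separated tends to infinity,
uniformly, as $\Delta\to0$. Call this generation $j+1$.

Then $A_j=A_j'$ and $|x'-x|<\delta_j$. So Proposition \ref{chord}
applies with $X=X_\omega$ to the chord
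$\Delta'=\iota_{A'_{j+1}}(x')-\iota_{A_{j+1}}(x)$. We have
$|\Delta'|\geq\rho_{j+1}$, and (\ref{tail}) gives
$|\Delta-\Delta'|\leq\frac16 4^{-j-1}|\Delta'|$. Using (\ref{tail}) once
more to replace $\tau_{A_j}$ by $\tau$, we get (\ref{jet}) with an error
at most $Cq^j|\Delta|$.

The last assertion holds because the curves $\iota_{A_j}(x(t))$ and
their derivatives converge uniformly.
\end{proof}

\begin{proposition}\label{car}
Assume \textbf{(H.1)}--\textbf{(H.3)}. Every neighbourhood $W$ of
$\iota_0(S)$ contains a carrier which carries $\{v_X:\ X\in\X\}$.
\end{proposition}

\begin{proof}
Put $\Lambda=I(\Omega\times S)$. By (\ref{tail}), $\Lambda\subset W$ if
$\eps$ is small. The map $I$ is a homeomorphism from $\Omega\times S$
onto $\Lambda$, so we may regard $\tau$ and $v=v_{X_\omega}$ as
continuous maps on $\Lambda$. Since $\varphi$ and $\iota_0$ are
homotopic, there is a continuous $f_0:\T^k\to\R^n$ with
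$\varphi=\iota_0+f_0$. For $y=I(\omega,x)$ set
$$
f(y)=f_0(x)+(\iota_0(x)-y).
$$
Then $y+f(y)=\varphi(x)$ in $\T^n$.

Let $y'=I(\omega',x')\in\Lambda$ be close to $y$. Put $\Delta=y'-y$ and
$s=\tau(y)\cdot\Delta/|\tau(y)|^2$. Let $x(\cdot)$ be the integral curve
of $X_\omega$ given by \textbf{(H.3)}, with $x(0)=x$. Since $\X$ is
equicontinuous, $x(s)-x=sX_\omega(x)+o(|s|)$ uniformly. By (\ref{jet}),
$x'-x(s)=o(|\Delta|)$. As $\varphi$ is Lipschitz,
$$
\Delta+f(y')-f(y)=\varphi(x')-\varphi(x)
=\varphi(x(s))-\varphi(x)+o(|\Delta|)=s\,v(y)+o(|\Delta|).
$$
This is \textbf{(C.1)}. The curves $I(\omega,x(t))$ give \textbf{(C.2)}.
\end{proof}

\subsection{Main results}

If $H$ is a rational hyperplane, a basis of the lattice $H\cap\Z^n$
defines a linear isomorphism $L:\R^k\to H$ with $L\Z^k=H\cap\Z^n$. It
induces a smooth embedding $\T^k\to\T^n$, which we also denote by $L$.

\begin{theorem}\label{th1}
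Let $n\geq3$ and let $E$ be a linear subspace of $\R^n$. The following
are equivalent.
\begin{itemize}
\item[i)] $E$ is contained in a rational hyperplane.
\item[ii)] For every $D\in\K$ there is $a\in\M$ such that
$D\cap E\subset D_a\subset D$.
\end{itemize}
In particular, if $H$ is a rational hyperplane, every centrally
symmetric convex body of $H$ equals $D_a\cap H$ for some $a\in\M$.
\end{theorem}

\begin{proof}
Assume i). We may suppose that $E=H$ is a rational hyperplane. Take
$\iota_0=\varphi=L$ and $S=\T^k$. Let $\X$ be the set of constant fields
$X$ with $LX\in\partial D$, and let $v_X=LX$. Then
\textbf{(H.1)}--\textbf{(H.3)} hold. By Propositions \ref{car} and
\ref{red}, there is $a\in\M$ with $H\cap\partial D\subset D_a\subset D$.
Since $D_a$ is convex, ii) follows.

If i) fails, the countably many rational hyperplanes cut $E$ in proper
subspaces, which cannot cover $E$. So $E$ contains a vector $v$ which is
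not resonant. Let $D\in\K$ be a polytope with $v$ as a vertex. If
$v\in D_a\subset D$, then $v$ is a vertex of $D_a$, against Proposition
\ref{obs}. So ii) fails.

For the last assertion, apply ii) to the convex hull of the given body
and of two points $\pm e$ outside $H$.
\end{proof}

\begin{theorem}\label{th2}
Let $n\geq3$. A polytope $D\in\K$ equals $D_a$ for some $a\in\M$ if and
only if all its vertices are resonant.

More generally, let $E$ be a rational subspace with $\dim E\leq n-2$,
and let $D\in\K$ have only finitely many extreme points
$v_1,\dots,v_r$ outside $E$. Then $D=D_a$ for some $a\in\M$ if and only
if $v_1,\dots,v_r$ are resonant.
\end{theorem}

\begin{proof}
The first statement is the case $E=\{0\}$ of the second.

The extreme point $v_i$ does not belong to the convex hull of $D\cap E$
and the $v_l$ with $l\neq i$, which is compact. The linear forms which
separate $v_i$ strictly from this hull form a nonempty open set. So
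$v_i$ is a vertex of $D$, and the condition is necessary by Proposition
\ref{obs}.

Conversely, suppose that each $v_i$ lies in a rational hyperplane $H_i$,
with embedding $L_i$. After reordering the lattice basis, we can write
$v_i=\lambda_iL_i(1,\alpha_i)$ with $\lambda_i\neq0$ and
$\alpha_i\in\R^{k-1}$. Let $X_i,\phi_i,S_i,\Gamma_i$ be given by Lemma
\ref{den} for $\alpha_i$. Put $G_i=L_i(\Gamma_i)$ for $i\geq1$, and let
$G_0$ be the subtorus of $\T^n$ defined by $E$.

For $i\neq l$, the set $G_i-G_l$ is a finite union of Lipschitz images
of cubes of dimension at most $\max(2,\dim E+1)\leq n-1$. It is
therefore a null set in $\T^n$. So we can choose $z_0=0$ and
$z_1,\dots,z_r\in\T^n$ such that the compact sets $z_i+G_i$ are pairwise
disjoint. Let $W_0,\dots,W_r$ be pairwise disjoint open neighbourhoods
of these sets.

Fix $i\geq1$. By Lemma \ref{den}, there is a smooth diffeomorphism
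$\Theta_i$ of $\T^k$, homotopic to the identity, such that
$z_i+L_i\Theta_i(S_i)\subset W_i$. The data
$$
\iota_0=z_i+L_i\circ\Theta_i,\quad\X=\{X_i\},\quad S=S_i,\quad
\varphi=L_i\circ\phi_i,\quad v_{X_i}=L_i(1,\alpha_i)
$$
satisfy \textbf{(H.1)}--\textbf{(H.3)}. By Proposition \ref{car} and
Remark \ref{union}, $W_i$ contains a carrier which carries $\{v_i\}$.

If $E\neq\{0\}$, choose a rational hyperplane containing $E$, with
embedding $L$. Take $\iota_0=\varphi=L$ and $S=L^{-1}(G_0)$. Let $\X$ be
the set of constant fields $X$ with $LX\in E\cap\partial D$, and let
$v_X=LX$. By Proposition \ref{car}, $W_0$ contains a carrier which
carries $E\cap\partial D$.

The union of these disjoint carriers carries a subset of $D$ which
contains all the extreme points of $D$. Proposition \ref{red} and the
convexity of $D_a$ give $D_a=D$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item For almost every rotation, the rotated cube has a vertex which is
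not resonant. It is therefore not the front of any continuous periodic
medium.
\item We do not describe the whole set $\{D_a:\ a\in\M\}$. For instance,
we do not know whether it contains every smooth strictly convex body of
$\K$. Also, the media constructed here are only shown to be continuous.
So we do not decide the question of \cite[Remark 1]{JTY} on irrational
vertices for smooth media.
\end{enumerate}
\end{remark}

\section*{Appendix}
\appendix

\section{Corrugation with a directional estimate}

This is one stage of the Nash--Kuiper construction. We include the proof
because we need the bound (\ref{dir}) for each vector $w$ separately,
with a constant which depends only on the dimension. We take two facts
from the literature.

\medskip
\noindent\textbf{(N)} (Nash \cite{Na}.) Every smooth metric on $\T^k$ is
a finite sum $\sum_ib_i^2\,d\psi_i^2$. Here $b_i\geq0$ is smooth with
compact support in a coordinate patch, and $\psi_i$ is a smooth function
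without critical points on that patch. At each point at most $N$ of the
$b_i$ are nonzero, where $N$ depends only on $k$.

\smallskip
\noindent\textbf{(K)} (Kuiper \cite{Ku}; see \cite{CDS} for this form.)
There are $s_*,C_*>0$ and a smooth map
$Z=(Z_1,Z_2):[0,s_*]\times\R\to\R^2$, $2\pi$-periodic in its second
variable $\sigma$, such that
$$
Z(0,\cdot)=0,\qquad
(1+\partial_\sigma Z_1)^2+(\partial_\sigma Z_2)^2=1+s^2,\qquad
|\partial_\sigma Z(s,\sigma)|\leq C_*s .
$$

\begin{lemma}\label{corr}
There are $\kappa\in(0,1)$ and $C_0$, depending only on $n$, with the
following property. Let $\iota:\T^{n-1}\to\T^n$ be a smooth embedding
and $g$ a metric with $g_\iota<g\leq(1+2\kappa)g_\iota$. For every
$\eta>0$ there is a smooth embedding $\iota'$ such that
$|\iota'-\iota|\leq\eta$, $(1-\eta)g\leq g_{\iota'}\leq(1+\eta)g$, and
\begin{equation}\label{dir}
|D\iota'w-D\iota\,w|^2\leq C_0\,(g-g_\iota)(w,w)
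\leq\tfrac1{16}|D\iota\,w|^2\qquad\mbox{for all }w.
\end{equation}
\end{lemma}

\begin{proof}
Put $C_0=4NC_*^2$, and take $\kappa\in(0,1)$ with
$2\kappa C_0\leq1/16$ and $4\kappa\leq s_*^2$. Replacing $g$ by a
slightly smaller smooth metric, we may suppose that $g$ is smooth. Write
$g-g_\iota=\sum_ib_i^2\,d\psi_i^2$ as in \textbf{(N)}. We add these
terms one at a time.

Let $u$ be the current smooth immersion, with $g_u\geq\frac12g_\iota$,
and let $b^2d\psi^2$ be the next term. Let $\nabla\psi$ be the gradient
of $\psi$ for $g_u$, and $\mu$ its length for $g_u$. Put
$T=Du\,\nabla\psi/\mu$, and let $\nu$ be a unit normal of $u$. Since
$b^2d\psi^2\leq2\kappa g_\iota\leq4\kappa g_u$, we have $b\mu\leq s_*$.
For large $\lambda$ define
$$
u'=u+\frac1{\lambda\mu}
\big(Z_1(b\mu,\lambda\psi)\,T+Z_2(b\mu,\lambda\psi)\,\nu\big)
$$
on the patch, and $u'=u$ elsewhere. Then $u'-u=O(1/\lambda)$ and
$$
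Du'w=Du\,w+\frac{d\psi(w)}\mu
\big(\partial_\sigma Z_1\,T+\partial_\sigma Z_2\,\nu\big)
+O(|w|/\lambda).
$$
We have $T\cdot Du\,w=d\psi(w)/\mu$ and $\nu\cdot Du\,w=0$. So
\textbf{(K)} gives
$$
g_{u'}=g_u+b^2d\psi^2+O(1/\lambda),\qquad
|Du'w-Du\,w|\leq C_*b\,|d\psi(w)|+O(|w|/\lambda).
$$
Choose the successive values of $\lambda$ large enough. Then all the
intermediate metrics are at least $\frac12g_\iota$, and the sum of the
errors is as small as we wish. By the Cauchy--Schwarz inequality,
$$
\sum_ib_i|d\psi_i(w)|\leq\big(N(g-g_\iota)(w,w)\big)^{1/2}.
$$
As $g-g_\iota$ is positive definite, it absorbs the errors. So the final
map $\iota'$ satisfies (\ref{dir}).

By (\ref{dir}), $\iota'$ is an immersion, and it is injective on all
balls of a radius which depends only on $\iota$. Since $\iota$ is
injective and $|\iota'-\iota|$ is as small as we wish, $\iota'$ is an
embedding.
\end{proof}

\section{Flows of Denjoy type}

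\begin{lemma}\label{den}
Let $k\geq2$ and $\alpha\in\R^{k-1}$. There are a continuous nowhere
vanishing vector field $X$ on $\T^k$, a Lipschitz map
$\phi:\T^k\to\T^k$ homotopic to the identity, a nonempty compact set
$S\subset\T^k$ and a finite union $\Gamma\subset\T^k$ of smooth compact
arcs, with the following properties.
\begin{itemize}
\item[i)] Every point of $S$ lies on an integral curve $\R\to S$ of $X$
along which $\phi$ has the constant velocity $(1,\alpha)$.
\item[ii)] For every neighbourhood of $\Gamma$, some smooth
diffeomorphism of $\T^k$ homotopic to the identity maps $S$ into that
neighbourhood.
\end{itemize}
\end{lemma}

\begin{proof}
Put $d=k-1$. For one coordinate $\beta$ of $\alpha$, consider the
periodic measure on $\R$
$$
m=\tfrac12\,\mathrm{Leb}
+\tfrac16\sum_{j,l\in\Z}2^{-|j|}\delta_{j\beta+l},
$$
which has mass one per period. Let $h$ be the generalized inverse of a
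distribution function of $m$. It is nondecreasing and $2$-Lipschitz, and
$h(y+1)=h(y)+1$. For every interval $J$, the set $h^{-1}(J)$ has length
$m(J)$. The interiors of the intervals $h^{-1}(s)$, for
$s\in\Z\beta+\Z$, are called gaps.

Let $F$ map each $h^{-1}(s)$ onto $h^{-1}(s+\beta)$ in an increasing
affine way. Then $F$ is an increasing homeomorphism of $\R$ which
permutes the gaps, and
$$
F(y+1)=F(y)+1,\qquad h\circ F=h+\beta .
$$
Since $\frac12m(J)\leq m(J+\beta)\leq2m(J)$, the difference quotients of
$F$ lie in $[\frac12,2]$.

We do this in each coordinate and keep the letters $h,F$ for the product
maps of $\R^d$. Let $Y$ be the product of the complements of the gaps.
It is closed, nonempty and periodic, and $F(Y)=Y$. Let
$\chi:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near
$1$. Put $F_t=(1-\chi(t))\,\mathrm{id}+\chi(t)F$. The map
$(t,y)\mapsto(t,F_t(y))$ is a bi-Lipschitz homeomorphism of
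$[0,1]\times\R^d$. For $0\leq t\leq1$ define
$$
X(t,F_t(y))=\big(1,\chi'(t)(F(y)-y)\big),\qquad
\phi(t,F_t(y))=(t,h(y)+t\alpha),
$$
and let $S$ be the image in $\T^k$ of $\{(t,F_t(y)):\ 0\leq t\leq1,\
y\in Y\}$. Both $X$ and $\phi-\mathrm{id}$ are periodic in the last $d$
variables. Their values at $t=0$ and $t=1$ agree, because
$h\circ F=h+\alpha$. So they are defined on $\T^k$. For $y\in Y$, the
curve equal to $(t,F_{t-j}(F^j(y)))$ on $[j,j+1]$, $j\in\Z$, has the
properties required in i).

We turn to ii). Remove in each coordinate only the gaps $h^{-1}(s)$ with
$s\in\Z$. What remains is $Q+\Z^d$, where $Q$ is a compact box with
sides shorter than $1$, and it contains $Y$. The set
$Q\cap F^{-1}(Q+\Z^d)$ is a finite union of disjoint compact boxes
$Q_l$, and it contains $Y\cap Q$. Hence $S$ is covered by the tubes
$$
\{(t,F_t(y)):\ 0\leq t\leq1,\ y\in Q_l\}.
$$
These tubes are pairwise disjoint in $[0,1]\times\T^d$. Their
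cross-sections are boxes, which lie in $Q$ modulo $\Z^d$ when $t$ is
near $0$ or $1$. Choose $y_l\in Q_l$, and let $o$ be the centre of $Q$.
Let $\Gamma$ consist of the cores $t\mapsto(t,F_t(y_l))$ and of the
segments in $\{0\}\times Q$ which join $(0,o)$ to their end points.

Let $\eps>0$ be so small that $\chi$ is constant on $[0,\eps]$ and on
$[1-\eps,1]$. We compose two flows, both of which fix $t$.

Near the $l$-th tube take the vector field
$-\zeta_l(t,y)\,(0,\,y-F_t(y_l))$. The cut-off functions $\zeta_l\geq0$
are smooth, have disjoint supports in $\{0<t<1\}$, and equal $1$ on the
part of their tube where $\eps/2\leq t\leq1-\eps/2$. The flow maps each
tube into itself, because the cross-sections are convex. After a long
time, that part of the tube is within $\eps$ of its core.

Next take the field $-\zeta(t,y)\,(0,\,y-o)$, where $\zeta\geq0$ is
smooth, is supported in $(-\eps,\eps)$ times a small neighbourhood of
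$Q$, and equals $1$ on $[-\eps/2,\eps/2]\times Q$. Its flow moves points
along segments towards $o$. After a long time, the points of the tubes
with $|t|\leq\eps/2$ have their last $d$ coordinates within $\eps$ of
$o$. For $\eps/2\leq|t|\leq\eps$, these coordinates stay within $\eps$
of a segment joining $o$ to an end point of a core. The other points do
not move. So the composition of the two flows maps $S$ into the
$2\eps$-neighbourhood of $\Gamma$.
\end{proof}

\end{document}
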